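\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PHS}{\mathrm{PHS}}
\newcommand{\wid}{\mathrm{wid}}
\newcommand{\lp}{\texttt{(}}
\newcommand{\rp}{\texttt{)}}

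\title{A short proof of the graded character formula for rook placement loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal{Z}_{n,m,r}$ be the set of placements of $r$ non-attacking rooks on an $n\times m$ board, viewed as a finite set of matrices. Zhu determined the graded $\mathfrak{S}_n\times\mathfrak{S}_m$-character of its orbit harmonics ring $R(\mathcal{Z}_{n,m,r})$. We give a short proof of his formula. A pigeonhole identity and a reflection of partitions show that the operator which adds a rook has the hard Lefschetz property on each isotypic component, and the formula follows at once. We also give short proofs of Zhu's two sign-free formulae and of his presentation of the ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ZZZ$ be a finite subset of an affine space with coordinate ring $\CC[\xxx]$, and let $\II(\ZZZ)$ be the ideal of polynomials that vanish on $\ZZZ$. The top-degree components of these polynomials span a homogeneous ideal $\gr\II(\ZZZ)$. The \emph{orbit harmonics ring} of $\ZZZ$ is
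\[R(\ZZZ)=\CC[\xxx]/\gr\II(\ZZZ).\]
When a finite linear group preserves $\ZZZ$, this ring is a graded version of the permutation module $\CC[\ZZZ]$. The construction goes back to Kostant \cite{Kostant}. It has been used to study the cohomology of Springer fibers \cite{GP}, cyclic sieving \cite{OR} and Ehrhart theory \cite{RR}.

The study of loci of matrices began with Rhoades's work on permutation matrices \cite{Rhoades}. Liu, Ma, Rhoades and Zhu then treated involutions \cite{LMRZ}, Liu and Zhu treated placements of at least $r$ rooks \cite{LZ}, and Li, Liu and Rhoades treated derangements \cite{LLR}. Our subject is the following locus, studied by Zhu \cite{Zhu}. Fix positive integers $n$ and $m$.

\begin{definition}
A \emph{rook placement} is a set of cells of $[n]\times[m]$, called \emph{rooks}, no two of which share a row or a column. We regard it as a matrix of zeros and ones, that is, as a point of the affine space with coordinates $\xxx=(x_{i,j})$. For any integer $r$, let $\ZZZ_r=\ZZZ_{n,m,r}$ be the set of placements with exactly $r$ rooks. The group $G=\symm_n\times\symm_m$ acts on $\ZZZ_r$ by permuting rows and columns.
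\end{definition}

We give new proofs of the following results of \cite{Zhu}, for all $0\le r\le\min\{m,n\}$. The notation is explained in Sections~\ref{sec:background} and~\ref{sec:sign}.
\begin{itemize}
\item The main result is the signed character formula (Theorem~\ref{thm:main}):
\begin{equation}\label{eq:main}
\grFrob(R(\ZZZ_{r});q)=\sum_{d=0}^r q^d\,\{SF_d-SF_{d-1}\}_{\lambda_1\le n+m-d-r}.
\end{equation}
\item The ideal $\gr\II(\ZZZ_r)$ has an explicit generating set (Proposition~\ref{prop:ideal}).
\item The same character is given by two sign-free formulae (Theorem~\ref{thm:positive}).
\end{itemize}

The only earlier proof of \eqref{eq:main} that we know is Zhu's, which adapts the strategy of \cite{LMRZ}. It bounds the first rows of the irreducibles in $R(\ZZZ_r)_d$ by an induction on the size of the board inside auxiliary ideals. It then builds a triangular array of surjections between the modules $R(\ZZZ_r)_d$ and sums inequalities of symmetric functions along the diagonals of the array. Identities for truncated Schur expansions force equality, and two more inductions extract the formula.

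Our proof differs in two ways.
\begin{itemize}
\item The bound on first rows comes from a single polynomial, which vanishes on $\ZZZ_r$ by the pigeonhole principle; see \eqref{eq:pigeon}. No auxiliary ideal or induction is needed.
\item We fix one irreducible and study the operator $U$ that adds a rook. The bound on first rows says that a certain power of $U$ is onto. Its source and target have the same dimension, so it is injective, and so is every lower power. This replaces the array, the summation identities and the remaining inductions.
\end{itemize}
The statements of Lemmas~\ref{lem:sym}, \ref{lem:filt} and~\ref{lem:bound} have counterparts in \cite{Zhu}, which we indicate as they arise. We prove all of them, assuming only textbook facts about symmetric groups. The resulting Lefschetz property (Proposition~\ref{prop:lef}) is an analogue for rook placements of the theorem of Gottlieb \cite{Gottlieb} and Kantor \cite{Kantor} that inclusion matrices of subsets have full rank. Numata \cite{Numata} proved a Lefschetz property for a different algebra attached to matchings.

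Section~\ref{sec:background} fixes notation. The proof of \eqref{eq:main} occupies Subsections~\ref{subsec:sym}--\ref{subsec:char}, and Subsection~\ref{subsec:app} derives the presentation. Section~\ref{sec:sign} obtains both sign-free formulae from one chain decomposition. Section~\ref{sec:conclusion} states an open problem.

\section{Background}\label{sec:background}

\subsection{Orbit harmonics}
Let $\CC[\ZZZ]$ be the space of functions on a finite $G$-stable locus $\ZZZ$. Let $F_d(\ZZZ)\subseteq\CC[\ZZZ]$ consist of the restrictions of polynomials of degree at most $d$, with $F_{-1}(\ZZZ)=0$. Restriction maps the homogeneous polynomials of degree $d$ onto $F_d(\ZZZ)/F_{d-1}(\ZZZ)$. By definition of $\gr\II(\ZZZ)$, the kernel is $(\gr\II(\ZZZ))_d$. Hence, as $G$-modules,
\begin{equation}\label{eq:gr}
R(\ZZZ)_d\cong F_d(\ZZZ)/F_{d-1}(\ZZZ).
\end{equation}

\subsection{Combinatorics}
Partitions are padded with infinitely many zeros. The skew shape $\lambda/\nu$ is a \emph{horizontal strip} if no column contains two of its cells. Equivalently, $\lambda_{i+1}\le\nu_i\le\lambda_i$ for all $i\ge1$. For $\lambda\vdash n$ and $\mu\vdash m$, put
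\[\HS(d,\lambda,\mu)=\{\nu\vdash d:\ \lambda/\nu\text{ and }\mu/\nu\text{ are horizontal strips}\}.\]

\subsection{Representation theory}
The irreducible $G$-modules are the products $V^\lambda\otimes V^\mu$ of Specht modules, with $\lambda\vdash n$ and $\mu\vdash m$. For a $G$-module $M$ and an irreducible $W$, let $[M:W]$ be the multiplicity of $W$ in $M$, and let $M^W$ be the $W$-isotypic component. Set
\[\Frob(M)=\sum_{\lambda,\mu}[M:V^\lambda\otimes V^\mu]\,s_\lambda\otimes s_\mu,\]
and set $\grFrob(M;q)=\sum_d q^d\,\Frob(M_d)$ when $M$ is graded. The truncation $\{\,\cdot\,\}_{\lambda_1\le k}$ deletes every term $s_\lambda\otimes s_\mu$ with $\max\{\lambda_1,\mu_1\}>k$.

We use the following standard facts \cite{Macdonald,Sagan}.
\begin{itemize}
\item Induction from a Young subgroup multiplies Frobenius images, and the trivial $\symm_k$-module has image $h_k$.
\item Pieri's rule: $s_\nu h_k$ is the sum of the $s_\lambda$ for which $\lambda/\nu$ is a horizontal strip with $k$ cells.
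\item As an $\symm_d\times\symm_d$-module, $\CC[\symm_d]\cong\bigoplus_{\nu\vdash d}V^\nu\otimes V^\nu$.
\item $V^\lambda$ contains a nonzero vector fixed by the Young subgroup $\symm_{\lambda_1}\times\symm_{\lambda_2}\times\cdots$, and hence by $\symm_{\lambda_1}$.
\end{itemize}

For $0\le d\le\min\{m,n\}$ define
\[SF_d=\sum_{\nu\vdash d}(s_\nu h_{n-d})\otimes(s_\nu h_{m-d}),\]
and let $SF_d=0$ for all other integers $d$. The placements that occupy exactly the first $d$ rows and the first $d$ columns form a copy of $\symm_d$. So $\CC[\ZZZ_d]$ is induced from the module $\CC[\symm_d]$ of $(\symm_d\times\symm_{n-d})\times(\symm_d\times\symm_{m-d})$. As in \cite{LZ,Zhu}, the first three facts give
\begin{equation}\label{eq:ungraded}
\Frob(\CC[\ZZZ_d])=SF_d=\sum_{\lambda\vdash n,\ \mu\vdash m}|\HS(d,\lambda,\mu)|\;s_\lambda\otimes s_\mu .
\end{equation}

\section{Module structure}\label{sec:module}

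From now on we fix an irreducible $W=V^\lambda\otimes V^\mu$ and write
\[L=\max\{\lambda_1,\mu_1\},\qquad N=n+m-L,\qquad M_d=\CC[\ZZZ_d],\qquad a_d=[M_d:W].\]
Here $d$ is any integer, and $M_d=0$ unless $0\le d\le\min\{m,n\}$. The term $s_\lambda\otimes s_\mu$ survives the $d$-th truncation in \eqref{eq:main} exactly when $d+r\le N$.

\subsection{Symmetry of the multiplicities}\label{subsec:sym}
The following symmetry underlies \cite[Lemma 3.2]{Zhu} and \cite[Lemma 5.2]{LZ}. We prove it by a reflection like the one in the Bender--Knuth involution \cite{BK}.

\begin{lemma}\label{lem:sym}
For every integer $d$ we have $a_d=a_{N-d}$.
\end{lemma}
\begin{proof}
Put $\alpha_i=\max\{\lambda_{i+1},\mu_{i+1}\}$ and $\beta_i=\min\{\lambda_i,\mu_i\}$. By \eqref{eq:ungraded}, $a_d$ counts the integer sequences $\nu$ with sum $d$ such that
\begin{equation}\label{eq:box}
\alpha_i\le\nu_i\le\beta_i\qquad(i\ge1).
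\end{equation}
Such a sequence is automatically a partition, since $\beta_{i+1}\le\alpha_i$. The involution $\nu_i\mapsto\alpha_i+\beta_i-\nu_i$ preserves \eqref{eq:box}. It replaces the sum $d$ by $N-d$, because $\sum_{i\ge1}(\alpha_i+\beta_i)=|\lambda|+|\mu|-L=N$.
\end{proof}

\subsection{The degree filtration}\label{subsec:filt}
Define $G$-equivariant maps $U\colon M_d\to M_{d+1}$ by
\[(Uf)(\SSS)=\sum_{c\in\SSS}f(\SSS\setminus\{c\}).\]
For a placement $\RRR$, let $\delta_\RRR\in M_{|\RRR|}$ be its indicator function, and let $\mmm(\RRR)=\prod_{(i,j)\in\RRR}x_{i,j}$. We abbreviate $F_d(\ZZZ_r)$ to $F_{r,d}$. The spanning statement in the next lemma is \cite[Lemma 3.17]{Zhu}.

\begin{lemma}\label{lem:filt}
For $-1\le d\le r\le\min\{m,n\}$ we have $F_{r,d}=U^{r-d}M_d$, and this space is spanned by the $\mmm(\RRR)$ with $\RRR\in\ZZZ_d$. In particular, $F_{r,r}=M_r$.
\end{lemma}
\begin{proof}
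For $\RRR\in\ZZZ_k$ with $k\le r$, we have $U^{r-k}\delta_\RRR=(r-k)!\,\mmm(\RRR)$ as functions on $\ZZZ_r$. Indeed, both sides equal $(r-k)!$ at the placements containing $\RRR$ and vanish elsewhere. On $\ZZZ_r$, any monomial of degree at most $d$ is either zero or equal to some $\mmm(\RRR)$ with $|\RRR|\le d$. Therefore $F_{r,d}=\sum_{k\le d}U^{r-k}M_k=U^{r-d}M_d$.
\end{proof}

Next comes the bound on first rows \cite[Corollary 3.15]{Zhu}. As in that paper, we detect long first rows with a symmetrizer.

\begin{lemma}\label{lem:bound}
If $0\le d\le r\le\min\{m,n\}$ and $d+r>N$, then $F_{r,d}^W=F_{r,d-1}^W$.
\end{lemma}
\begin{proof}
Transposing the board if necessary, assume $L=\lambda_1$. Let $\eta\in\CC[G]$ be the sum of all permutations of the first $L$ rows. Since $\eta W\ne0$, it is enough to show that $\eta$ annihilates $F_{r,d}/F_{r,d-1}$. By Lemma~\ref{lem:filt}, this means that $\eta\,\mmm(\RRR)\in F_{r,d-1}$ for each $\RRR\in\ZZZ_d$.

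Let $J$ be the set of columns in which $\RRR$ has a rook in one of the first $L$ rows. Let $\RRR'$ consist of the other rooks of $\RRR$, so that $|J|+|\RRR'|=d$. Up to a scalar, $\eta\,\mmm(\RRR)$ is the sum of $\mmm(\RRR')\prod_{j\in J}x_{\phi(j),j}$ over all injections $\phi\colon J\to[L]$. A product of two distinct variables in one row vanishes on $\ZZZ_r$, so we may include the non-injective maps $\phi$ as well. Thus, on $\ZZZ_r$, the function $\eta\,\mmm(\RRR)$ is a scalar multiple of
\begin{equation}\label{eq:avg}
\mmm(\RRR')\prod_{j\in J}y_j,\qquad\text{where } y_j=x_{1,j}+\dots+x_{L,j}.
\end{equation}
We claim that
\begin{equation}\label{eq:pigeon}
\mmm(\RRR')\prod_{j\in J}(y_j-1)=0\quad\text{on }\ZZZ_r.
\end{equation}
Suppose the left side is nonzero at $\SSS\in\ZZZ_r$. Then $\RRR'\subseteq\SSS$, and $y_j(\SSS)=0$ for all $j\in J$. So the rooks of $\SSS$ in the first $L$ rows avoid all $d$ columns of $\RRR$, and there are at most $m-d$ of them. The remaining rows hold at most $n-L$ rooks. Hence $r\le(m-d)+(n-L)=N-d$, a contradiction.

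Expanding \eqref{eq:pigeon} shows that \eqref{eq:avg} agrees on $\ZZZ_r$ with a polynomial of degree less than $d$.
\end{proof}

\subsection{The graded character of $R(\ZZZ_{n,m,r})$}\label{subsec:char}

\begin{proposition}\label{prop:lef}
If $d\le r$ and $d+r\le N$, then $U^{r-d}\colon M_d^W\to M_r^W$ is injective. It is bijective when $d+r=N$.
\end{proposition}
\begin{proof}
Put $s=N-d$, so that $s\ge r$. By Lemma~\ref{lem:sym}, $M_d^W$ and $M_s^W$ have the same dimension. We may assume that they are nonzero, and then $0\le d\le s\le\min\{m,n\}$. Since $k+s>N$ for every $k>d$, Lemmas~\ref{lem:filt} and~\ref{lem:bound} give
\[M_s^W=F_{s,s}^W=F_{s,s-1}^W=\dots=F_{s,d}^W=U^{s-d}M_d^W.\]
So $U^{s-d}\colon M_d^W\to M_s^W$ is onto, and therefore bijective. As $U^{s-d}=U^{s-r}U^{r-d}$, the map $U^{r-d}$ is injective on $M_d^W$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.26]{Zhu}}]\label{thm:main}
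For $0\le r\le\min\{m,n\}$,
\[\grFrob(R(\ZZZ_{n,m,r});q)=\sum_{d=0}^r q^d\,\{SF_d-SF_{d-1}\}_{\lambda_1\le n+m-d-r}.\]
\end{theorem}
\begin{proof}
By \eqref{eq:ungraded}, the assertion is that for every $W$ and every $d\ge0$,
\begin{equation}\label{eq:mult}
[R(\ZZZ_r)_d:W]=\begin{cases}a_d-a_{d-1}&\text{if }d\le r\text{ and }d+r\le N,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:gr}, the left side is $[F_{r,d}:W]-[F_{r,d-1}:W]$. If $d>r$, this is zero because $F_{r,r}=M_r$. If $d\le r$ and $d+r>N$, it is zero by Lemma~\ref{lem:bound}. In the remaining case, Lemma~\ref{lem:filt} and Proposition~\ref{prop:lef} give $F_{r,d}^W\cong M_d^W$ and $F_{r,d-1}^W\cong M_{d-1}^W$, so it equals $a_d-a_{d-1}$.
\end{proof}

\begin{example}
Take $n=m=3$ and $\lambda=\mu=(2,1)$. Then $N=4$, and \eqref{eq:box} allows $\nu=(1)$, $(2)$, $(1,1)$ and $(2,1)$. So $(a_0,\dots,a_4)=(0,1,2,1,0)$. By \eqref{eq:mult}, the graded multiplicities of $W$ in $R(\ZZZ_1)$, $R(\ZZZ_2)$ and $R(\ZZZ_3)$ are $q$, $q+q^2$ and $q$.
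\end{example}

\subsection{Applications}\label{subsec:app}
The same argument yields the defining ideal. Write $\rho_i=\sum_jx_{i,j}$ and $\gamma_j=\sum_ix_{i,j}$ for the row and column sums, and let $\ell=\sum_{i,j}x_{i,j}$.

\begin{proposition}[{\cite[Proposition 3.30]{Zhu}}]\label{prop:ideal}
For $0\le r\le\min\{m,n\}$, the ideal $\gr\II(\ZZZ_r)$ is generated by
\begin{itemize}
\item the linear form $\ell$;
\item the products of two variables in a common row or column, squares included;
\item the products of $n-r+1$ distinct $\rho_i$, and the products of $m-r+1$ distinct $\gamma_j$;
\item the monomials $\mmm(\RRR)$ with $|\RRR|>r$.
\end{itemize}
\end{proposition}
\begin{proof}
Each listed polynomial either vanishes on $\ZZZ_r$ or is the top-degree component of one of $\ell-r$, $x_{i,j}^2-x_{i,j}$, $\prod(\rho_i-1)$ and $\prod(\gamma_j-1)$, all of which vanish there. So the quotient $Q$ of $\CC[\xxx]$ by the listed polynomials maps onto $R(\ZZZ_r)$. It remains to bound $[Q_d:W]$ by the right side of \eqref{eq:mult}. Clearly $Q_d=0$ for $d>r$, so let $d\le r$.

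The map $\delta_\RRR\mapsto\mmm(\RRR)$ is a $G$-equivariant surjection $M_d\to Q_d$. It annihilates $UM_{d-1}$, since $U\delta_\RRR$ is sent to $\ell\,\mmm(\RRR)=0$. If $d+r\le N$, then $U$ is injective on $M_{d-1}^W$ by Proposition~\ref{prop:lef}, so $[Q_d:W]\le a_d-a_{d-1}$.

Now let $d+r>N$, and use the notation from the proof of Lemma~\ref{lem:bound}. In $Q$, too, $\eta\,\mmm(\RRR)$ is a multiple of \eqref{eq:avg}. Substitute $y_j=\gamma_j-\sum_{i>L}x_{i,j}$ and expand. Each resulting term is, up to sign, a product of $k$ distinct $\gamma_j$ and $d-k$ variables from the last $n-L$ rows, for some $k$. If $k>m-r$, the term is zero in $Q$. Otherwise $d-k\ge d+r-m>n-L$, so two of its variables share a row, and it is again zero. Thus $\eta Q_d=0$, and $[Q_d:W]=0$.
\end{proof}

\section{Sign cancellation}\label{sec:sign}

Zhu obtains his sign-free formulae from two bijections on lattice paths, extending his work on involutions \cite{ZhuInv}. Both formulae can be read off from the symmetric chain decomposition of a product of chains \cite{dBTK}, in the parenthesis form due to Greene and Kleitman \cite{GK}. We keep $\lambda$, $\mu$, $L$ and $N$ as before.

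\subsection{Notations}
We recall the definitions of \cite[Section 4]{Zhu}. Let $H=\bigcup_d\HS(d,\lambda,\mu)$. To $\nu\in H$ attach an infinite lattice path that starts at the origin. Its $c$-th step is $(1,1)$, $(1,0)$ or $(1,-1)$ according as column $c$ meets two, one or none of the strips $\lambda/\nu$ and $\mu/\nu$.

Write $\lp$ for an up step and $\rp$ for a down step, ignore the horizontal steps, and match parentheses in the usual way. The matched pairs are Zhu's \emph{reflection pairs}. The \emph{width} $\wid(\nu,\lambda,\mu)$ is the maximum of $L$ and the positions of all matched steps. Let $\PHS(d,\lambda,\mu)$ be the set of $\nu\in\HS(d,\lambda,\mu)$ whose path stays weakly above the horizontal axis during its first $L$ steps.

\subsection{Two positive combinatorial formulae}

\begin{lemma}\label{lem:chains}
The set $H$ can be partitioned into chains as follows. Each chain has a \emph{start} $d\le N/2$ and consists of one partition of each size $d,d+1,\dots,N-d$. Its member $\nu$ of size $r$ has width $n+m-d-r$, and $\nu\in\PHS(r,\lambda,\mu)$ if and only if $r=d$.
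\end{lemma}
\begin{proof}
Assume $H\neq\varnothing$. Use $\alpha_i$ and $\beta_i$ from \eqref{eq:box}, with $\alpha_0=L$. The integer intervals $(\alpha_i,\alpha_{i-1}]$ for $i\ge1$ partition $[L]$, and row $i$ of either strip lies in the columns $(\alpha_i,\alpha_{i-1}]$. So the steps of the path of $\nu$ are down in $(\alpha_i,\nu_i]$, up in $(\nu_i,\beta_i]$ and horizontal in $(\beta_i,\alpha_{i-1}]$.

It follows that $H$ is in bijection with the fillings of the blocks $(\alpha_i,\beta_i]$ by parentheses in which no block contains a consecutive $\lp\rp$. Put $A=\sum_{i\ge1}\alpha_i$. A filling has $N-2A$ parentheses, and $|\nu|-A$ of them are closing.

Suppose that this finite word has $k$ matched pairs, and put $d=A+k$. Its unmatched parentheses read
\[\rp^{\,u}\,\lp^{\,v},\qquad u=|\nu|-d,\quad v=N-d-|\nu|.\]
Replace them by any word $\rp^{\,u'}\lp^{\,v'}$ with $u'+v'=N-2d$. This leaves the matched pairs unchanged, since no unmatched parenthesis lies inside a matched pair and the new word $\rp^{\,u'}\lp^{\,v'}$ has no pair to match. A consecutive $\lp\rp$ is always matched, so none is created, and the new filling again comes from $H$. The fillings obtained in this way form the chain of $\nu$. These chains partition $H$, and the sizes in this one are $d,\dots,N-d$.

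The path of $\nu$ goes below the axis during its first $L$ steps exactly when $u>0$, that is, when $|\nu|>d$. All later steps are down steps, so the $v$ remaining up steps are matched with steps $L+1,\dots,L+v$. The width is therefore $L+v=n+m-d-|\nu|$.
\end{proof}

\begin{theorem}[{\cite[Proposition 4.15 and Theorem 4.19]{Zhu}}]\label{thm:positive}
For $0\le r\le\min\{m,n\}$,
\begin{align*}
\grFrob(R(\ZZZ_{n,m,r});q)
&=\sum_{d=0}^r q^d\sum_{\substack{\lambda\vdash n,\ \mu\vdash m\\ \lambda_1,\mu_1\le n+m-d-r}}|\PHS(d,\lambda,\mu)|\;s_\lambda\otimes s_\mu\\
&=\sum_{\lambda\vdash n,\ \mu\vdash m}\ \sum_{\nu\in\HS(r,\lambda,\mu)}q^{\,n+m-r-\wid(\nu,\lambda,\mu)}\;s_\lambda\otimes s_\mu .
\end{align*}
\end{theorem}
\begin{proof}
For $d\le N/2$, a chain has a member of size $d$ exactly when its start is at most $d$. Hence $a_d-a_{d-1}$ chains have start $d$. These chains have a member of size $r$ exactly when $d\le r\le N-d$. By \eqref{eq:mult}, $[R(\ZZZ_r)_d:W]$ is therefore the number of chains that have start $d$ and a member of size $r$. By Lemma~\ref{lem:chains}, counting these chains by their smallest members gives the first formula. Counting them by their members of size $r$ gives the second.
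\end{proof}

\section{Conclusion}\label{sec:conclusion}

Proposition~\ref{prop:lef} shows that the Jordan blocks of $U$ on the multiplicity space $\bigoplus_d\mathrm{Hom}_G(W,M_d)$ occupy the same degrees as the chains of Lemma~\ref{lem:chains}. Our proof counts dimensions and does not construct the blocks.

\begin{problem}
Construct an explicit homogeneous Jordan basis for $U$ on $\bigoplus_d\mathrm{Hom}_G(W,M_d)$, with one block for each chain of Lemma~\ref{lem:chains}.
\end{problem}

By \eqref{eq:gr} and Lemma~\ref{lem:filt}, such bases would decompose all the rings $R(\ZZZ_{n,m,r})$ explicitly into irreducibles. The standard monomial problem and the log-concavity conjecture posed in \cite[Section 5]{Zhu} are not addressed by our argument.

\end{document}
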